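\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\KD}{{\rm KD}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\claim}[1]{\medskip\noindent{\bf\boldmath #1}}

\begin{document}

\title{Majorana fermions, lattice cutoffs, and exact symmetries in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I find necessary and sufficient conditions for a Euclidean Majorana action, of any class and in any dimension, to have a local, quadratic, doubler-free lattice regularization that preserves a given compact group of flavour and cubic point-group symmetries. The lattice need not be periodic. The symmetries may act on site or, as Ginsparg--Wilson symmetries do, only quasi-locally, and the two cases have different answers.
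\end{abstract}

\section{Introduction}

An action is not yet a path integral. Stone \cite{stone} showed that Majorana, pseudo-Majorana and symplectic Majorana fermions have Euclidean Grassmann actions in exactly the dimensions in which the Minkowski fields exist. He also showed that their flavour groups $G$, the subgroups $H$ left by mass terms, and their discrete symmetries all follow the Bott cycle. This continuum classification has since been considerably refined \cite{crt}. To integrate over the fields we need a cutoff, however, and we must then ask which of the fermions, and which of their symmetries, are still there.

Several partial answers are known. For translation-invariant actions, the Nielsen--Ninomiya theorem forbids on-site chiral symmetry \cite{nn,friedan}. Suzuki excluded a single Majorana fermion in $8k$ and $8k+1$ dimensions, assuming translation invariance and an additional ``pseudo-chiral'' or ``pseudo-parity'' property \cite{suzuki}. Zenkin dispensed with translation invariance in the chiral problem by postulating a lattice index theorem and a spectral condition \cite{zenkin}, and Furuta and Matsuo have proved a Nielsen--Ninomiya theorem for operators intermediate between lattice and continuum \cite{fm}.\footnote{The very recent preprint \cite{recent} also concerns discretizations of the Dirac operator on $\R^n$. I have not been able to compare its theorems with mine, and claim no priority for the special case of ordinary chiral symmetry on an irregular lattice.}

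Some symmetries that cannot act on site can act quasi-locally \cite{gw,luscher,bn}. The Ginsparg--Wilson relation responsible for this has been extended to Majorana fermions and discrete symmetries \cite{cks,kw}, and Singh has asked whether it captures every fermionic anomaly \cite{singh}. The Majorana symmetry found in \cite{cks} involves the square root of a unitary operator, so its locality is not automatic. There is also much recent work on non-on-site symmetries of lattice Hamiltonians \cite{ham,ck}. That is a different problem: a compact quasi-local chiral symmetry is forbidden for free Hamiltonians \cite{friedan} but allowed in Euclidean signature.

Our aim is to settle the Euclidean question for quadratic actions. In outline, the answer for a compact symmetry group $K$ is as follows.
\begin{itemize}
\item A regularization exists, ignoring symmetry, precisely when the fermions admit a mass term.
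\item $K$ can act on site precisely when the fermions become K\"ahler--Dirac fermions after we add fields that have a $K$-invariant mass. For a flavour group this says that $K$ itself preserves a mass.
\item $K$ can act quasi-locally precisely when a regularization exists and the fermions split into two sets, one with a $K$-invariant mass and one with a fermion number that commutes with $K$.
\end{itemize}
The sufficiency of these conditions comes from adapting Wilson, staggered and overlap fermions. The main new point is their necessity, which shows that no other local quadratic action, periodic or not, can do better. One consequence is that Stone's group $G$ cannot be realized, even quasi-locally, in $d=1,2,5,6$ (mod 8). Neither can the reflection symmetry of one Majorana fermion in three dimensions.

The method is to trap the light modes with a position-dependent mass and count them in two ways. The trapping operator is familiar from index theory \cite{oscillator}, and Schulz-Baldes and Stoiber have used a lattice version, the spectral localizer, to count the Weyl points of a semimetal \cite{sbs}. We keep track of how the gamma matrices and $K$ act on the trapped modes, treating masses as extra Clifford generators in the manner of \cite{abs,fh}.

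In section \ref{SEC:gamma} we put all the Majorana classes into one real form. Section \ref{SEC:lattice} states and proves the two theorems. Sections \ref{SEC:bott} and \ref{SEC:discrete} apply them to continuous and discrete symmetries. Three appendices supply the algebra and the estimates.

\section{Gamma matrices and mass terms}
\label{SEC:gamma}

\subsection{One real form for both signatures}

Each massless action in \cite{stone} is $\frac12\int\psi^TQ\psi$ with $Q=Q^\mu\partial_\mu$. The matrix $Q^\mu$ is ${\mathcal C}\gamma^\mu$ or ${\mathcal T}\gamma^\mu$, multiplied in the symplectic case by $\epsilon^{ab}$, and is symmetric and unitary.

Let $V$ be the complex space of spinor and flavour indices. We regard it as a real space with inner product $\langle u,v\rangle={\rm Re}\,u^\dagger v$, and write $I$ for multiplication by $i$. Any antisymmetric kernel $Q$ is equivalent to a real skew operator $A$ that anticommutes with $I$, by way of
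\begin{equation}
Av=(Qv)^*,\qquad \langle u,Av\rangle={\rm Re}\,(u^TQv).
\end{equation}
A unitary transformation preserves the action when it commutes with $A$. For the continuum action $A=e_\mu\partial_\mu$, where $e_\mu v=(Q^\mu v)^*$ is real symmetric. Since $e_\mu e_\nu=Q^{\mu\dagger}Q^\nu=\gamma^\mu\gamma^\nu$, we have
\begin{equation}
\{e_\mu,e_\nu\}=2\delta_{\mu\nu},\qquad \{I,e_\mu\}=0,\qquad I^2=-1.
\label{EQ:algebra}
\end{equation}

The Minkowski fields live in the real space $W$ on which $e_d=1$. The matrices $\alpha_r=-Ie_de_r$, $r<d$, are real symmetric Clifford generators on $W$. We have $V=W\otimes\C$ and $Q=\partial_d+i\alpha_r\partial_r$, which is the continuation of the Minkowski Lagrangian $\frac i2\chi^T(\partial_t-\alpha_r\partial_r)\chi$. Every real Clifford module $W$ arises in this way, so Dirac, Weyl and Majorana--Weyl fermions are included.

Now let $K$ be a compact group and $\rho:K\to{\rm O}(d)$ its action on spacetime. A {\it multiplet\/} is a representation $V$ of (\ref{EQ:algebra}), with $e_\mu$ symmetric and $I$ skew, on which $K$ acts orthogonally with
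\begin{equation}
kI=Ik,\qquad k(n\cdot e)k^{-1}=(\rho(k)n)\cdot e,\quad n\in\R^d.
\end{equation}
It is finite dimensional unless we say otherwise. The fields transform by $(U(k)\psi)(x)=k\psi(\rho(k)^{-1}x)$. Flavour symmetries and charge conjugation have $\rho(k)=1$, while parity and time reversal appear in Euclidean signature as reflections. We do not require $K$ to act faithfully on $V$.

\subsection{Three kinds of multiplet}

A {\it mass operator\/} is a skew operator that commutes with $K$ and anticommutes with $I$ and all the $e_\mu$. A multiplet is {\it massive\/} if it has an invertible mass operator. We say that it {\it admits a mass\/} if it becomes massive when $K$ is forgotten.

A multiplet is of {\it Dirac type\/} if there is a skew operator $j$, with $j^2=-1$, that commutes with $I$, the $e_\mu$ and $K$. Then $e^{\theta j}$ is a fermion-number symmetry, and it divides the fields into $\psi$'s and $\bar\psi$'s that $K$ does not mix. The zero multiplet counts as both massive and of Dirac type.

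For the third kind, let $\Lambda$ be the exterior algebra of $\R^d$, which is the real Fock space of fermion operators $b_\mu,b_\mu^\dagger$. Let $\Gamma$ be $+1$ on even and $-1$ on odd forms, and put
\begin{equation}
c_\mu=b_\mu+b^\dagger_\mu,\qquad \hat c_\mu=b_\mu-b_\mu^\dagger .
\end{equation}
The operators $c_\mu,\hat c_\mu,\Gamma$ mutually anticommute, with $c_\mu^2=1$ and $\hat c_\mu^2=-1$, and $K$ acts on $\Lambda$ through $\rho$. A unitary representation $F$ of $K$ gives the {\it K\"ahler--Dirac\/} multiplet
\begin{equation}
\KD(F)=F\otimes_\R\Lambda,\qquad I=i\otimes\Gamma,\qquad e_\mu=1\otimes c_\mu.
\end{equation}
If $\rho(K)$ fixes a vector $n\ne0$, then $1\otimes(n\cdot\hat c)$ makes $\KD(F)$ massive.

We will need two cancellation rules, which are proved in appendix \ref{SEC:algebra}. In both of them $M$ is massive.
\begin{itemize}
\item[(C1)] If $V\oplus M$ is massive, so is $V$.
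\item[(C2)] If $V\oplus M$ is of Dirac type, then $V$ is the sum of a massive multiplet and one of Dirac type.
\end{itemize}

\section{Lattice Majorana fermions}
\label{SEC:lattice}

\subsection{Regulators}

For each $a$ in a sequence tending to zero, choose a set of sites in $\R^d$ with finitely many in any ball, and put any finite number of Grassmann variables at each site. Let $\HH_a$ be the complex Hilbert space with one orthonormal basis vector for each variable, and let $X_\mu$ be the position operators. The lattice action is a bounded antisymmetric kernel $Q_a$, or equivalently a skew antilinear operator $A_a$. The symmetry is a continuous unitary representation $U_a$ of $K$ on $\HH_a$ that commutes with $A_a$.

To compare with the continuum we allow arbitrary complex-linear sampling maps $\sigma_a$ from the test functions $C_c^\infty(\R^d,V)$ to the domain of $|X|$ in $\HH_a$. For $\psi\in L^2(\R^d,V)$ we write $\psi_a\wto\psi$ if $\|\psi_a\|$ is bounded and
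\begin{equation}
\langle\sigma_a\phi,\psi_a\rangle\to\langle\phi,\psi\rangle
\quad\hbox{for every test function }\phi.
\end{equation}
We write $\psi_a\to\psi$ if also $\|\psi_a\|\to\|\psi\|$. These data form a {\it regulator\/} for $V$ when three conditions hold.
\begin{itemize}
\item[(R1)] {\it Locality.} $A_a$ preserves the domain of $|X|$, and $\|[A_a,X_\mu]\|\le v$ with $v$ independent of $a$.
\item[(R2)] {\it Classical continuum limit.} For every test function $\phi$ and $k\in K$,
\[
\sigma_a\phi\wto\phi,\quad A_a\sigma_a\phi\wto A\phi,\quad
X_\mu\sigma_a\phi\wto x_\mu\phi,\quad U_a(k)\sigma_a\phi\wto U(k)\phi.
\]
\item[(R3)] {\it No doublers.} Along any subsequence, if $\psi_a\wto\psi$ with $\|A_a\psi_a\|$ and $\||X|\psi_a\|$ bounded, then $\psi_a\to\psi$.
\end{itemize}
For (R1) it is enough that $\sum_y|x-y|\,\|Q_a(x,y)\|\le v$ for every $x$. Condition (R3) says that a localized low-lying mode has no part that is invisible to smooth fields. It is the discrete compactness of numerical analysis \cite{stummel}. A naive fermion, read as a single flavour, violates it. Appendix \ref{SEC:periodic} shows that the usual Nielsen--Ninomiya hypotheses imply all three conditions.

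The regulator is {\it quasi-local\/} if each $U_a(k)$ preserves the domain of $|X|$ and, for all $k$ and all unit vectors $n$,
\begin{equation}
\|U_a(k)(n\cdot X)U_a(k)^{-1}-(\rho(k)n)\cdot X\|\le\ell_a,\qquad \ell_a\to0.
\label{EQ:range}
\end{equation}
It is {\it on-site\/} if $\ell_a=0$, so that $U_a(k)$ takes the variables at $x$ to those at $\rho(k)x$.

\subsection{Which regulators exist}

For our constructions we assume that $\rho(K)$ preserves the cubic lattice $\Z^d$. In Theorem 2 we also assume, in the one case where $4$ divides $d$ and $\rho(K)\subset{\rm SO}(d)$, that $\rho$ lifts to ${\rm Spin}(d)$. The lift can always be arranged by passing to a double cover of $K$. Both assumptions hold for flavour groups, and neither is used to prove necessity.

\claim{Theorem 1.} {\it A multiplet $V$ has an on-site regulator if and only if
\begin{equation}
V\oplus M\cong\KD(F)
\label{EQ:onsite}
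\end{equation}
for some massive multiplet $M$ and finite-dimensional unitary representation $F$. The action can then be taken periodic and of finite range. If $\rho(K)$ fixes a non-zero vector, (\ref{EQ:onsite}) holds if and only if $V$ is massive.}

\claim{Theorem 2.} {\it A multiplet $V$ has a quasi-local regulator if and only if it admits a mass and is the sum of a massive multiplet and a multiplet of Dirac type. The action and the symmetry can then be taken periodic, with kernels that decay faster than any power.}

\subsection{The obstruction}
\label{SEC:obstruction}

Suppose that we have a quasi-local regulator. We apply the K\"ahler--Dirac construction to the space of lattice variables itself, and form the possibly infinite-dimensional multiplet $\KD(\HH_a)$. Let $Y_a$ be the average over $K$ of the conjugates of $X_\mu\otimes\hat c_\mu$. By (\ref{EQ:range}),
\begin{equation}
Y_a=X_\mu\otimes\hat c_\mu+Z_a,\qquad\|Z_a\|\le d\,\ell_a.
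\label{EQ:Y}
\end{equation}
Because $X_\mu$ and $U_a(k)$ are complex linear, $Y_a$ anticommutes with $i\otimes\Gamma$ and with the $1\otimes c_\mu$. Because $A_a$ is antilinear, so does $A_a\otimes\Gamma$. Thus both $Y_a$ and
\begin{equation}
L_a=A_a\otimes\Gamma+Y_a
\end{equation}
are {\it mass operators\/} on $\KD(\HH_a)$. They are skew-adjoint with compact resolvent, being bounded perturbations of an operator whose square is $-|X|^2$.

The continuum version of $L_a$ is the square root of a harmonic oscillator, and its zero modes form one copy of $V$. In the absence of doublers the lattice inherits these modes and no others. To be precise, let $P_a$ project on the eigenvectors of $-L_a^2$ with eigenvalue at most $1$. We show in appendix \ref{SEC:trapped} that, for small $a$,
\begin{equation}
{\rm ran}\,P_a\cong V\quad\hbox{as multiplets.}
\label{EQ:trapped}
\end{equation}

Fix such an $a$. We now count the same modes in a second way, using the fact that $A_a$ is bounded. The mass operator $L'=L_a(1-P_a)$ has kernel ${\rm ran}\,P_a$, and it equals $Y_a+B$ with $B$ bounded. Choose $R>\|B\|$ and let $D$ be the span of the eigenvectors of $-Y_a^2$ with eigenvalue at most $R^2$. This is a finite-dimensional multiplet. Write $L'$ in blocks with respect to $D\oplus D^\perp$. On $D^\perp$ we have $\|Y_a^{-1}\|\le1/R$, so the block $L'_{22}$ is invertible. The Schur complement
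\begin{equation}
m=L'_{11}-L'_{12}(L'_{22})^{-1}L'_{21}
\label{EQ:schur}
\end{equation}
is skew, commutes with $K$ and anticommutes with the generators, so it is a mass operator on $D$. Projection on $D$ identifies $\ker L'$ with $\ker m$, and $m$ is invertible on the orthogonal complement $M$ of its kernel. Therefore
\begin{equation}
D\cong V\oplus M,\qquad M\hbox{ massive}.
\label{EQ:count}
\end{equation}

If the regulator is on-site, then $-Y_a^2=|X|^2$. In this case $D=\KD(F)$, where $F$ is spanned by the variables within a distance $R$ of the origin, and (\ref{EQ:count}) is (\ref{EQ:onsite}). If in addition $\rho(K)$ fixes a non-zero vector, then $\KD(F)$ is massive, and so is $V$ by (C1). In particular, any regulator is on-site for the trivial group, so a multiplet that has a regulator admits a mass.

If the regulator is only quasi-local, $D$ need not be K\"ahler--Dirac. However, $j=i\otimes1$ still commutes with $Y_a$, with the generators and with $K$. So $D$ is of Dirac type, and (C2) gives the splitting of $V$ required by Theorem 2.

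This proves necessity in both theorems.

\subsection{Wilson and staggered fermions}

For the converses we use periodic actions, written in lattice units. Suppose that there are $r$ variables per unit cell, the $s$-th of them living on $\Z^d+\delta_s$. We Fourier transform using these positions, and suppose that the action has a smooth symbol $Q(p)$. Appendix \ref{SEC:periodic} shows that rescaling to spacing $a$ gives a quasi-local regulator provided that $\C^r=V\oplus V^\perp$ and
\begin{itemize}
\item[(P1)] $Q(p)$ is invertible at every non-zero $p\in[-\pi,\pi]^d$;
\item[(P2)] $Q(0)$ vanishes on $V$, its $V^\perp$ block is invertible, and the $V$ block of $Q(p)$ is $iQ^\mu p_\mu+O(p^2)$;
\item[(P3)] the symmetry acts by $\hat\psi(p)\mapsto u_k(p)\hat\psi(\rho(k)^{-1}p)$, where $u_k(p)$ is smooth in $p$, uniformly in $k$, and $u_k(0)=k$ on $V$.
\end{itemize}

Let $\nabla_\mu$ be the symmetric difference operator, and let $w$ be the operator with symbol $\sum_\mu(1-\cos p_\mu)$. If $V$ has an invertible mass operator $m$, we take Wilson's action \cite{wilson}
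\begin{equation}
A_{\rm W}=e_\mu\nabla_\mu+mw,\qquad -A_{\rm W}^2=\sum_\mu\sin^2p_\mu+w^2m^Tm .
\end{equation}
It obeys (P1)--(P3), with $K$ acting on site.

Suppose more generally that $V\oplus M=\KD(F)$. Following \cite{staggered}, we put the form component labelled by $S\subset\{1,\ldots,d\}$ at the centres of the lattice cells that extend in the directions $S$. The group $K$ permutes the cells, and so acts on site. Let $\nabla'_\mu$ be the half-step difference, with symbol $2i\sin(p_\mu/2)$. Let $\Omega$ move each component to the vertices by averaging over the adjacent cells, so that its symbol is $\prod_{\mu\in S}\cos(p_\mu/2)=1+O(p^2)$. Extend the invertible mass operator $m$ of $M$ by zero on $V$, and set
\begin{equation}
A_{\rm st}=c_\mu\nabla'_\mu+\varepsilon\,\Omega^Tm\,\Omega .
\end{equation}
This is $K$-invariant, has finite range, and obeys (P2) and (P3). If $\Omega$ were replaced by $1$ in the symbol, the anticommutation of $m$ with the $c_\mu$ would bound the singular values below by $(\sum_\mu4\sin^2(p_\mu/2))^{1/2}\ge2|p|/\pi$. Restoring $\Omega$ changes the symbol by at most a constant times $\varepsilon p^2$. So (P1) holds for small $\varepsilon>0$, and Theorem 1 is proved. $\blacksquare$

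\subsection{Overlap fermions}

Direct sums of regulators are regulators, and Wilson's action takes care of the massive summand in Theorem 2. By (C1) for the trivial group, the other summand admits a mass. We may therefore assume that $V$ is of Dirac type and admits a mass.

The operator $q=-Ij$ is symmetric, squares to $1$, commutes with $K$ and anticommutes with the $e_\mu$. On its eigenspaces $V_\pm$ we have $j=\pm I$. The $K$-invariant lattice operator
\begin{equation}
h=j\,e_\mu\nabla_\mu+q(1-w)
\end{equation}
commutes with $j$. Using $j$ as the imaginary unit, its symbol is
\begin{equation}
h(p)=-e_\mu\sin p_\mu+q(1-w(p)).
\end{equation}
This is Hermitian, traceless and invertible, so its positive spectral subspaces $E(p)$ form a smooth bundle $E$ over the Brillouin zone, with the same rank as $V_\pm$.

As for the overlap Weyl fermion \cite{luscher}, we take $\psi$ to be a section of $E$, with complex structure $j$, and $\bar\psi$ to have values in $V_-$, with complex structure $I=-j$. With $\Pi_-$ the projection on $V_-$, we put
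\begin{equation}
\Delta=-2j\,\Pi_-\big|_E,\qquad A_{\rm ov}=\Delta-\Delta^T,
\end{equation}
where the transpose is that of a real operator. This is skew, antilinear and $K$-invariant. The space $E(p)$ meets $V_+$ non-trivially only when every $\sin p_\mu=0$ and $w(p)<1$, that is at $p=0$. So $\Delta$ is invertible elsewhere. Near $p=0$ the vectors of $E(p)$ are $u-\frac12(p\cdot e)u+O(p^2)$ with $u\in V_+$, and $\Delta$ sends them to $j(p\cdot e)u+O(p^2)$. This is the symbol of $e_\mu\partial_\mu$.

We do not yet have variables attached to sites. For these we need a smooth periodic frame, and $E$ may be topologically non-trivial. It is here that we use the mass.

Forget $K$ for a moment. With $j$ as imaginary unit, $V$ is a complex module for the $d+1$ Clifford generators $e_\mu,q$. We split it as $V'\oplus V''$, where $V''$ carries one more anticommuting Hermitian generator $\gamma$. For odd $d$ we take $V''=V$, with $\gamma$ proportional to $\omega=qe_1\cdots e_d$. For even $d$ there are two irreducible modules, which differ by the sign of all generators and so by the sign of the scalar $\omega$. We put as many opposite pairs as possible into $V''$, with $\gamma$ exchanging the members of a pair. Then $\omega$ is a scalar on what is left, $V'$.

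On $V''$ the invertible family $h\cos t+\gamma\sin t$ deforms $h$ to a constant, so that part of $E$ is trivial. If $V'=0$, then $E$ is trivial.

Suppose that $V'\ne0$. Since $j\gamma$ is a mass on $V''$, rule (C1) gives an invertible mass $m$ on $V'$, not necessarily $K$-invariant. It anticommutes with $Ie_1\cdots e_d=j\omega$, because this is a product of an odd number of generators. Hence $\omega$ cannot be $\pm j$ on $V'$. So $\omega=\pm1$ there, $d$ is a multiple of four, and $m$ anticommutes with $j$. It follows that $m$ commutes with $q$ and with $h$. Thus $m$ is an invertible, skew, $j$-antilinear operator on sections of the negative spectral bundle $E'_-$ of $h|_{V'}$. We add these sections as heavy fields with action $m$. (Majorana couplings of overlap-projected fields have been used in \cite{mirror}.) The bundle $E\oplus E'_-$ is trivial, since its $V'$ part is all of $V'$.

We must still let $K$ act on the heavy fields. An orientation-reversing element of $K$ would anticommute with $\omega$, making it traceless and forcing $V'=0$. So $\rho(K)\subset{\rm SO}(d)$, and we let $K$ act on the heavy fields only through its lift to ${\rm Spin}(d)$. That group is generated by the $e_\mu e_\nu$ and preserves $m$, $j$ and $q$.

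In either case we now expand the fields in a smooth periodic orthonormal frame that agrees at $p=0$ with a basis adapted to $V$. The Fourier coefficients are Grassmann variables on $\Z^d$. Near $p=0$ the change of frame is $1+O(p)$, which alters the $V$ block of the symbol only by $O(p^2)$. Conditions (P1)--(P3) hold and all symbols are smooth, so Theorem 2 is proved. $\blacksquare$

\section{Continuous symmetries and Bott periodicity}
\label{SEC:bott}

Take $N$ copies of an irreducible representation of (\ref{EQ:algebra}). In $d=2,6$ (mod 8) there are two such representations, the two chiralities, and we take $N_\pm$ copies of them. The orthogonal transformations that commute with the generators form Stone's flavour group $G$. Table \ref{TAB:result} shows what becomes of it.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|}
\hline\hline
$d$ (mod 8)&$G$&regulator exists&on site&$G$ quasi-local\\
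\hline
0&${\rm U}(N)$&$N$ even&${\rm Sp}(N/2)$&yes\\
1&${\rm O}(N)$&$N$ even&${\rm U}(N/2)$&no\\
2&${\rm O}(N_+)\times{\rm O}(N_-)$&$N_+=N_-$&${\rm O}(N_+)$&no\\
3&${\rm O}(N)$&always&${\rm O}(N)$&yes\\
4&${\rm U}(N)$&always&${\rm O}(N)$&yes\\
5&${\rm Sp}(N)$&always&${\rm U}(N)$&no\\
6&${\rm Sp}(N_+)\times{\rm Sp}(N_-)$&$N_+=N_-$&${\rm Sp}(N_+)$&no\\
7&${\rm Sp}(N)$&always&${\rm Sp}(N)$&yes\\
\hline\hline
\end{tabular}
\caption{\sl The third column is the condition for any regulator to exist. When it holds, a closed subgroup of $G$ can act on site if and only if it is conjugate to a subgroup of the group in the fourth column. The last column says whether all of $G$ can then act quasi-locally.}
\label{TAB:result}
\end{table}

To obtain the third and fourth columns, replace a mass $m$ by $m(-m^2)^{-1/2}$. This has the same symmetries and is one more Clifford generator. The standard table of real Clifford algebras \cite{abs} then tells us when a mass exists and what commutes with it. Unless $d=3$ (mod 4) the enlarged algebra is simple, so any two normalized masses are conjugate under $G$, and their stabilizer is Stone's $H$. In $d=3$ (mod 4) the flavour-singlet mass is preserved by all of $G$. Theorem 1 now gives the entries.

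Rows 0 and 1 contain Suzuki's theorem \cite{suzuki}, but without translation invariance or his additional symmetry assumptions, for every odd $N$, and with any number of auxiliary fields. The Nielsen--Ninomiya theorem is Theorem 1 for a Dirac fermion with $K={\rm U}(1)_V\times{\rm U}(1)_A$.

For the last column we put $K=G$ in Theorem 2. In rows 3 and 7 the multiplet is massive. In rows 0 and 4 the centre of ${\rm U}(N)$ supplies $j$. In rows 1, 2, 5 and 6 the operators that commute with both $G$ and the generators form $\R$ or $\R\oplus\R$, so no non-zero summand is of Dirac type. As $G\ne H$, the multiplet is not massive either.

A single four-dimensional Majorana fermion can therefore have an exact compact chiral ${\rm U}(1)$, despite the familiar conflict between the Majorana condition and overlap chiral projectors \cite{fi}. Our construction achieves this with heavy fields that are neutral under the ${\rm U}(1)$. No such device can rescue the ${\rm Sp}(1)={\rm SU}(2)$ of a single five-dimensional symplectic Majorana fermion.

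\section{Discrete symmetries}
\label{SEC:discrete}

\subsection{Reflection and discrete chirality}

Suppose that $K$ is generated by a product of an odd number of the generators $I,e_\mu$. This product anticommutes with every mass, so no non-zero summand of $V$ is massive. On the other hand it commutes with every flavour transformation. Theorem 2 then asks only that $V$ admit a mass and that $G$ contain an element with $j^2=-1$.

In odd dimensions $d\ge3$ this applies to ${\sf R}=Ie_2\cdots e_d$, which reflects $x_1$. By Theorem 1 it never acts on site. It can always act quasi-locally in $d=5,7$ (mod 8), but {\it in $d=1,3$ (mod 8) it can do so if and only if $N$ is even}. The case $N=2$, $d=3$ is the known Ginsparg--Wilson parity of a Dirac fermion \cite{bn}. Relabelling the axes gives the same result for Euclidean time reversal.

In $d=2,6$ (mod 8) the argument applies to the chirality $Ie_1\cdots e_d$. This $\Z_2$ never acts on site. With $N_+=N_-$ it can always act quasi-locally in $d=6$ (mod 8), and can do so in $d=2$ (mod 8) if and only if $N_+$ is even.

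For one Majorana fermion in two or three dimensions there is therefore no regulator in which these symmetries are exact, unitary, quasi-local and of finite order, although Ginsparg--Wilson relations for them exist \cite{cks}. Allowing a higher order on the lattice than in the continuum does not help, because $K$ was not required to act faithfully on $V$. In two dimensions this is the Euclidean counterpart of a known Hamiltonian obstruction \cite{ck}, which the Majorana chain avoids by realizing chirality as a translation \cite{ss}.

\subsection{Inversion}

When $\rho(K)$ fixes no vector, the K\"ahler--Dirac term in (\ref{EQ:onsite}) matters. Every massless action is invariant under
\begin{equation}
{\sf J}:\psi(x)\mapsto i\psi(-x),
\end{equation}
which generates a $\Z_4$ and reverses every mass. We claim that {\it ${\sf J}$ can act on site if and only if $V$ admits a mass and its number of components $\dim_\C V$ is divisible by $2^d$}.

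To see this we count inversion eigenvalues, as is done for band insulators \cite{fk}. Take the real trace of $z=I^{-1}{\sf J}$ on both sides of (\ref{EQ:onsite}). On $V$ we have $z=1$, and the trace is $2\dim_\C V$. On $M$ the trace is zero, because $z$ anticommutes with the mass. On $\KD(F)$ we have ${\sf J}={\sf J}_F\otimes\Gamma$ and $z=-i{\sf J}_F\otimes1$. The eigenvalues of ${\sf J}_F$ are fourth roots of unity, so this trace is a multiple of $2^{d+1}$.

Conversely, let $\dim_\C V=2^dn$ and take $F=\C^n$ with ${\sf J}_F=i$. Both $V$ and $\KD(F)$ admit masses, so they are chirally balanced, and they have the same dimension. They are therefore isomorphic representations of (\ref{EQ:algebra}), and ${\sf J}=I$ on both.

In three and four dimensions, on-site ${\sf J}$ symmetry thus forces the number of Majorana fermions to be a multiple of four, on any lattice and without any chiral symmetry.

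\section{Conclusion}

We have determined which of the Euclidean Majorana actions of \cite{stone} are limits of local quadratic lattice actions, and which compact groups of their flavour and cubic point-group symmetries those actions can preserve exactly. Whatever can be done on site can be done with Wilson or staggered fermions, and whatever else can be done quasi-locally can be done with overlap fermions.

The theorems do not restrict interacting regulators, or symmetries such as lattice translations that generate non-compact groups. Nor do we claim reflection positivity at finite spacing, which is known to fail for the overlap Weyl fermion \cite{ls}.

\appendix

\section{Cancellation of massive multiplets}
\label{SEC:algebra}

\claim{If $V\oplus M$ and $M$ are massive, so is $V$}: Let $m$ and $\mu$ be invertible mass operators on $V\oplus M$ and $M$, and put $m_t=m+t(0\oplus\mu)$. The polynomial $\det m_t$ is non-zero at $t=0$. The determinant of the $M$ block of $m_t$ has leading coefficient $\det\mu\ne0$. Choose a real $t$ at which neither vanishes. The Schur complement of the $M$ block, formed as in (\ref{EQ:schur}), is then an invertible mass operator on $V$. $\blacksquare$

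\claim{If $V\oplus M$ is of Dirac type and $M$ is massive, $V$ splits as in (C2)}: Decompose the multiplets into irreducibles $S$. By Schur's lemma the commutant of $S$ is $\R$, $\C$ or $\mathbb H$. In the last two cases $S$ is of Dirac type. In the first case call $S$ real. A complex structure on $n$ copies of a real $S$ is a complex structure on $\R^n$. Thus a multiplet is of Dirac type exactly when each real irreducible occurs an even number of times.

Let $V_1$ contain one copy of each real irreducible that has odd multiplicity in $V$. The complement of $V_1$ in $V$ is of Dirac type, so we need only show that $V_1$ is massive. By hypothesis its constituents are also the real irreducibles with odd multiplicity in $M$.

Let $\bar S$ be $S$ with the signs of $I$ and the $e_\mu$ reversed. The mass of $M$ is an isomorphism $M\to\bar M$, so $S$ occurs in $V_1$ if and only if $\bar S$ does. If $\bar S\not\cong S$, the pair $S\oplus\bar S$ has the mass $(u,u')\mapsto(-u',u)$. If $\bar S\cong S$, the isomorphism $t$ is unique up to a real factor, and hence $t^T=\pm t$. On the copies $S\otimes\R^n$ inside $M$ the mass is $t\otimes\mu$, with $\mu$ invertible. As $n$ is odd, $\mu$ cannot be skew. So $t$ is skew, and is a mass for $S$. $\blacksquare$

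\section{Trapped modes}
\label{SEC:trapped}

\subsection{The continuum oscillator}

On $L^2(\R^d,V\otimes\Lambda)$ put $L=e_\mu\partial_\mu\otimes\Gamma+x_\mu\otimes\hat c_\mu$. Then
\begin{equation}
-L^2=-\partial^2+x^2-\sum_\mu s_\mu,\qquad s_\mu=e_\mu\otimes\Gamma\hat c_\mu\quad\hbox{(no sum)}.
\end{equation}
The $s_\mu$ are commuting symmetric operators of square $1$. So $-L^2$, which is essentially self-adjoint on test functions, has spectrum $0,2,4,\ldots$. Its kernel is $e^{-x^2/2}V_0$, where $V_0$ is the subspace on which every $s_\mu=1$. The sum $\sum_\mu s_\mu$ commutes with $K$, $I\otimes\Gamma$ and $1\otimes c_\nu$, so $V_0$ is a multiplet inside $\KD(V)$.

\claim{$V_0\cong V$}: Let $\pi:V_0\to V$ take the component of form degree zero. For $\xi\in V_0$ we have $(1\otimes\Gamma\hat c_\mu)\xi=(e_\mu\otimes1)\xi$. This determines all components of $\xi$ from $\pi\xi$, so $\pi$ is injective. It is surjective because $\pi\prod_\mu(1+s_\mu)(u\otimes1)=u$. It intertwines the actions of $K$, and takes $I\otimes\Gamma$ to $I$. Finally, only $b_\mu$ contributes to the degree-zero component, so
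\[
\pi(1\otimes c_\mu)\xi=\pi(1\otimes\Gamma\hat c_\mu)\xi=e_\mu\pi\xi .\quad\blacksquare
\]

\subsection{Convergence}

We extend $\sigma_a$, $U_a$ and the two kinds of convergence to $\Lambda$-valued fields. Three observations are needed.

First, every bounded sequence $\psi_a$ has a subsequence with $\psi_a\wto\psi$. This follows from $\|\sigma_a\phi\|\to\|\phi\|$ by a diagonal argument over a countable dense set of test functions.

Second, if $\psi_a\to\psi$ and $\chi_a\wto\chi$, then $\langle\psi_a,\chi_a\rangle\to\langle\psi,\chi\rangle$. Indeed $\|\psi_a-\sigma_a\phi\|\to\|\psi-\phi\|$, and we can choose $\phi$ to make this as small as we like.

Third,
\begin{equation}
\psi_a\wto\psi,\ \ \|L_a\psi_a\|\hbox{ bounded}\quad\Longrightarrow\quad
\psi_a\to\psi,\ \ L_a\psi_a\wto L\psi,
\label{EQ:closed}
\end{equation}
with $L\psi$ understood as a distribution. To prove this, note that the cross term in $(L_a-Z_a)^2$ is $[A_a,X_\mu]\otimes\Gamma\hat c_\mu$. So (R1) gives
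\begin{equation}
\|A_a\psi_a\|^2+\||X|\psi_a\|^2\le\|(L_a-Z_a)\psi_a\|^2+d\,v\|\psi_a\|^2 ,
\end{equation}
and then (R3) gives $\psi_a\to\psi$. By (R2) and (\ref{EQ:Y}) we have $L_a\sigma_a\phi\wto L\phi$. The second observation now yields
\[
\langle\sigma_a\phi,L_a\psi_a\rangle=-\langle L_a\sigma_a\phi,\psi_a\rangle\to-\langle L\phi,\psi\rangle .
\]
The limit is bounded by a constant times $\|\phi\|$, so $L\psi\in L^2$ and (\ref{EQ:closed}) follows.

\subsection{Proof of (\ref{EQ:trapped})}

All dimensions here are real.

\claim{${\rm rank}\,P_a\le\dim V$ for small $a$}: If not, along a subsequence there are $\dim V+1$ orthonormal eigenvectors of $-L_a^2$ with eigenvalues in $[0,1]$. Pass to a further subsequence on which the eigenvalues converge and the eigenvectors have weak limits. For each eigenvector both $L_a\psi_a$ and $L_a^2\psi_a$ are bounded. Applying (\ref{EQ:closed}) twice, we see that the limits are orthonormal and obey $-L^2\psi=\lambda\psi$ with $\lambda\le1$. They therefore all lie in the kernel of $L^2$, which has dimension only $\dim V$. $\blacksquare$

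\claim{${\rm ran}\,P_a$ contains a copy of $V_0$ for small $a$}: Choose a non-zero radial test function $g\ge0$, and for $\xi\in V_0$ define
\begin{equation}
T_a\xi=\int_Kdk\;U_a(k)\,\sigma_a(g\,k^{-1}\xi),
\end{equation}
with $dk$ the normalized Haar measure. Since $\sigma_a$ is complex linear and does not act on $\Lambda$, the map $T_a$ intertwines the generators as well as $K$. So does $P_a$, because they commute with $L_a^2$. The $T_a$ are uniformly bounded, and $T_a\xi\wto g\xi$ by (R2) and dominated convergence.

It remains to show that $P_aT_a$ is injective for small $a$. If not, along a subsequence there are unit vectors $\xi_a\to\xi$ with $P_aT_a\xi_a=0$. On the range of $1-P_a$ the operator $L_a$ has an inverse of norm at most $1$, so $T_a\xi_a=L_au_a$ with $u_a$ bounded. On a further subsequence $u_a\wto u$, and (\ref{EQ:closed}) gives $Lu=g\xi$. Pair this equation with smooth cutoffs of the zero mode $e^{-x^2/2}\xi$, and remove the cutoff. We obtain $\int g\,e^{-x^2/2}d^dx=0$, which is false. $\blacksquare$

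\medskip
Together these show that $P_aT_a$ is an invertible intertwiner from $V_0$ to ${\rm ran}\,P_a$. Polar decomposition makes it orthogonal.

\section{Periodic actions}
\label{SEC:periodic}

\claim{(P1)--(P3) give a quasi-local regulator}: Rescale to spacing $a$. The Fourier transform identifies $\HH_a$ with $L^2([-\pi/a,\pi/a]^d,\C^r)$, which we regard as a subspace of $L^2(\R^d,\C^r)$. The kernel becomes $a^{-1}Q(ap)$, and $X_\mu$ becomes $i\partial/\partial p_\mu$ with the quasi-periodic boundary conditions fixed by the $\delta_s$. The commutator in (R1) has the norm of $(\partial_\mu Q)(ap)$, which is bounded independently of $a$. In the same way (P3) gives (\ref{EQ:range}) with $\ell_a=O(a)$.

Let $\sigma_a\phi$ be $a^{d/2}$ times the values of the components of $\phi$ at their sites. By Poisson summation its transform differs in $L^2$ from $\hat\phi$ by less than any power of $a$. We have $X_\mu\sigma_a\phi=\sigma_a(x_\mu\phi)$. Since $Q(0)$ vanishes on $V$, we also have $|a^{-1}Q(ap)\hat\phi(p)|\le C|p||\hat\phi(p)|$. Condition (R2) now follows from (P2), (P3) and dominated convergence.

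For (R3), take $u\in V$ and $u'\in V^\perp$, and let $y,y'$ be the corresponding components of $Q(p)(u+u')$. For small $p$, (P2) gives
\[
|y|\ge c|p||u|-C|p||u'|,\qquad |y'|\ge c|u'|-C|p||u|,
\]
with positive constants $c,C$. Adding a small multiple of the second inequality to the first, we find
\begin{equation}
|Q(p)(u+u')|\ge c'\,(|p||u|+|u'|)
\end{equation}
near $p=0$. By (P1) and compactness this holds, with a smaller $c'$, on the whole zone.

Now let $\psi_a$ be as in (R3), and write $\hat\psi_a=u_a+u_a'$. The bound on $A_a\psi_a$ shows that $\|u'_a\|=O(a)$ and that $\||p|u_a\|$ is bounded. The bound on $|X|\psi_a$ bounds the gradient of $u_a$ in $L^2$ of any fixed ball. By Rellich's theorem, every subsequence of $\hat\psi_a$ has a further subsequence that converges in norm to a $V$-valued function. This function must be $\hat\psi$, and so $\|\psi_a\|\to\|\psi\|$. $\blacksquare$

\end{document}
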